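\documentclass[reprint,onecolumn,amsmath,amssymb,aps,pre]{revtex4-2}
\usepackage{hyperref}
\DeclareMathOperator{\diag}{diag}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\leff}{\lambda^{\rm eff}}

\begin{document}

\title{Sharp Worst-Case Law for Weak-Field Defects in Selective Oscillator
Ising Machines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Oscillator Ising machines (OIMs) search for low-energy spin configurations
through noisy phase dynamics. In simulations of 200 spins, \"Onder and Keser
found that a selective OIM leaves weak-field defects that a
Metropolis--Hastings (MH) refinement corrects. We determine the worst-case
density of unstable spins rigorously for the Sherrington--Kirkpatrick (SK)
model at large size $N$ and low temperature $T$, with or without
antiferromagnetic bias. Above an explicit locking strength, and from any initial
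state, the oscillators confine the defects to fields of order $T$ and reduce
their density to $O(1/\ln^2(1/T))$ in a time independent of $N$. This order is
exact. From some initial states, a density of the same order survives for a time
exponential in $N$, even with exponentially many replicas and an arbitrary
selection rule. In contrast, MH dynamics at the same temperature reduces the
density to $O(T^2\ln(1/T))$ from every initial state, in a number of sweeps
polynomial in $1/T$. The separation comes from an entropic field, generated by
phase fluctuations, that pins spins against their Ising local fields. Weak-field
defects are thus a provable worst-case limitation of the oscillator dynamics,
and local refinement provably overcomes it.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Many combinatorial problems can be written as the minimization of an Ising
energy~\cite{Lucas}, and the Sherrington--Kirkpatrick (SK) spin glass~\cite{SK}
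is the standard example with dense frustration. Simulated annealing attacks such
problems through thermal single-spin updates~\cite{SA}. Oscillator Ising
machines (OIMs) instead encode the spins in coupled phases, which
second-harmonic injection locking (SHIL) drives toward $0$ or $\pi$~\cite{OIM}.
The phases are rounded at readout, and the resulting spins need not be locally
optimal.

Theory for OIMs has concentrated on the noiseless flow. It addresses the
stability of binary equilibria~\cite{Bashar,Allibhoy}, binarization in
mean-field networks~\cite{MF}, and the effect of rounding~\cite{Erem}. Individual
outputs can also be certified after a run~\cite{Nagerl}. For the noisy machine,
\"Onder and Keser~\cite{OK} introduced a protocol, OIM+, that alternates
annealing with selection among replicas. Their SK simulations at $N=200$ showed
that the spins corrected by a short Metropolis--Hastings (MH) refinement have
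weak local fields. They interpreted these defects as a limitation specific to the
oscillator dynamics, and the hybrid protocol has since been applied to other
frustrated systems~\cite{Portfolio}.

Those simulations do not show how the defect density depends on size and
temperature. Because the refinement also cools the system, they do not decide
whether MH dynamics has any advantage at equal temperature. To our knowledge, no
earlier work bounds the defect density of the noisy machine.

Here we settle both questions in the worst case over initial states, which is the
guarantee that holds regardless of the preceding annealing and selection. The
density left by the oscillators is of exact order $1/\ln^2(1/T)$, whereas MH
dynamics leaves at most order $T^2\ln(1/T)$.

The upper bounds build on locally stationary distributions~\cite{LSD} and on the
stability argument behind the Palmer--Pond pseudogap~\cite{PP,MW}. The lower
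bound uses a form of order by disorder~\cite{Villain,Henley}. It starts from
gapped SK states, whose existence was established in Ref.~\cite{DGZ} (see also
Ref.~\cite{MSS}) and which Sellke used to prove slow mixing of Glauber
dynamics~\cite{Sellke}. The new step is to construct states that trap the
oscillators although an extensive set of their spins is unstable.

Section~\ref{sec:model} defines the dynamics and diagnostics.
Section~\ref{sec:results} states and proves the bounds, with two steps deferred
to the Appendices. Section~\ref{sec:data} makes contact with the published
simulations, and Secs.~\ref{sec:disc} and~\ref{sec:conc} contain the discussion
and conclusions.

\section{Model and Selective Oscillator Annealing}
\label{sec:model}

\subsection{Sherrington--Kirkpatrick spin glass}

The energy is $E(s)=-\frac12\,s\cdot Js$, where $s\in\{\pm1\}^N$. The matrix $J$
is symmetric with zero diagonal and independent entries
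$J_{ij}\sim\mathcal N(J_0/N,1/N)$, with $J_0\le0$. Reference~\cite{OK} uses
variance $1/(2N)$, so its energy scales are multiplied by $\sqrt2$ in our units.

Products and functions of vectors are taken entrywise, an overbar denotes a site
average, and $\|\cdot\|$ is the Euclidean or operator norm. We write
$z_\pm=\max(\pm z,0)$. With probability tending to one, $J$ has the following
properties.
\begin{enumerate}
\item[(J1)] Its largest eigenvalue satisfies $\mu\le2+o(1)$, and
$\|J\|\le L=3+|J_0|$.
\item[(J2)] For all $\delta\in[1/N,1]$, if $v$ and $w$ are each supported on at
most $\delta N$ sites, then
$|v\cdot Jw|\le C\sqrt{\delta\ln(e/\delta)}\,\|v\|\|w\|$.
\item[(J3)] Both $\max_{ij}|J_{ij}|$ and the norm of the matrix
$(J_{ij}^2-1/N)$ are $o(1)$.
\end{enumerate}
These are standard norm bounds for random matrices~\cite{AGZ}, combined for (J2)
with a union bound over supports.

\subsection{Oscillator Ising machine}

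The phases obey
\begin{equation}
\dot\phi_i=-\frac12\sum_jJ_{ij}\sin(\phi_i-\phi_j)-K_s\sin2\phi_i+K_n\xi_i(t),
\end{equation}
with independent unit white noises $\xi_i$. Set $x=\cos\phi$, $y=\sin\phi$,
$\kappa=4K_s$, and $T=1/\beta=K_n^2$. The dynamics is reversible with respect to
$\pi\propto e^{-\beta U}$, where
\begin{equation}
U=-\tfrac12\,x\cdot Jx+\tfrac12\,y\cdot(\kappa-J)y .
\end{equation}
Since $U=E$ on binary phases, $T$ is directly comparable with the MH temperature.
The output is $s=\mathrm{sign}\,x$. We also use the amplitudes $r=|x|$ and the
analog fields $a=Jx$ and $b=Jy$.

\subsection{Selection and Metropolis refinement}

A population of $N_{\rm rep}$ replicas evolves through $N_{\rm ep}$ epochs of
prescribed lengths, with independent noises. After each epoch, a selection rule
replaces some replicas by copies of others. We take the last epoch to be a hold
at fixed $(T,K_s)$, read out at a uniformly random time in $[1,1+t]$. Earlier
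epochs matter only through the initial state of the hold. A final selection that
keeps and triplicates one third of the replicas, as in OIM+, increases the
population mean of a nonnegative observable by a factor of at most three. Upper
bounds therefore need only be proved for one replica with an arbitrary initial
state.

An MH proposal picks a spin uniformly and flips it with probability
$\min(1,e^{-\beta\Delta E})$. A refinement of $t$ sweeps is read out after a
uniformly random number of proposals between $0$ and $tN-1$.

\subsection{Defect diagnostics}

The Ising field is $h=Js$, and the local stability is $\lambda_i=s_ih_i$. A defect
is a spin with $\lambda_i<0$. We define
\begin{equation}
n(\gamma)=\frac1N\#\{i:\lambda_i<-\gamma\},\qquad n=n(0),\qquad\ell=\ln(1/T).
\end{equation}
Angular brackets average over the dynamics and readout time at fixed $J$.
Constants $c,C>0$ may change between lines and do not depend on $T$ or $N$. The
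symbol $o(1)$ refers to $N\to\infty$ at fixed $T$.

\section{Results}
\label{sec:results}

\subsection{Defect-density laws}

\noindent\textbf{Theorem.} \emph{Fix $J_0\le0$ and $K_s$. There are $c,C,T_0>0$
such that, for each $0<T<T_0$, the following statements hold with probability
tending to one over $J$.}
\begin{enumerate}
\item[(a)] \emph{If $K_s>1/2$, there is a time $t_0(T)$, independent of $N$, such
that for every initial phase configuration and every $t\ge t_0$,}
\begin{equation}
\av{n}\le\frac{C}{\ell^2},\qquad
\av{n(\gamma)}\le\frac{CT^2}{\gamma^2}\quad(0<\gamma\le1).
\end{equation}
\item[(b)] \emph{If $K_s>1$, there are a phase configuration $\phi^*$ and a rate
$\alpha(T)>0$ with the following property. Start all replicas at $\phi^*$, run
all epochs at $(T,K_s)$, and suppose $N_{\rm rep}^{N_{\rm ep}}\le e^{\alpha N}$.
For any selection rule, with probability at least $1-e^{-\alpha N}$, every
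replica satisfies}
\begin{equation}
n\ge\frac{c}{\ell^2}\qquad\text{at all times up to }e^{\alpha N}.
\end{equation}
\item[(c)] \emph{For every initial spin configuration, an MH refinement of
$t\ge T^{-9}$ sweeps at temperature $T$ gives}
\begin{equation}
\av{n}\le CT^2\ell .
\end{equation}
\end{enumerate}

The final locking strength of Ref.~\cite{OK} is $K_s=0.8\sqrt2>1$ in our units,
and both of its coupling ensembles have $J_0\le0$. We first establish local
equilibrium and then prove (c), (a), and (b), in that order.

\subsection{Local equilibrium}

We adapt the entropy-dissipation argument of Ref.~\cite{LSD}. Let $f_\tau$ be the
density at time $\tau$ relative to the Gibbs measure $\pi$ of the process
considered. For MH dynamics, $f_\tau\le2^Ne^{\beta LN}$. The oscillator generator
is conjugate, through $e^{-\beta U/2}$, to
$\frac T2\nabla^2-\frac{\beta}{8}\|\nabla U\|^2+\frac14\nabla^2U$. Since $|U|$ and
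$|\nabla^2U|$ are at most $CN$, the Feynman--Kac formula gives
$f_\tau\le e^{C_TN}$ for $\tau\ge1$, where $C_T$ depends on $T$.

Let $f_{\rm out}$ be the density of the readout, and set
$f=(1-e^{-N})f_{\rm out}+e^{-N}$. This changes bounded averages by $o(1)$, so
from now on brackets refer to $f\pi$. If $\mathcal L$ is the generator, taken per
sweep for MH dynamics, then $t\mathcal Lf_{\rm out}$ is a difference of two
probability densities. Hence
\begin{equation}
\mathcal I\equiv-\int(\mathcal Lf)\ln f\,d\pi\le\frac{\max\ln f-\min\ln f}{t}
\le\frac{C_TN}{t},
\label{eq:diss}
\end{equation}
with $C_T=C\beta$ for MH dynamics.

To treat both processes together, set $r=1$ and $a=h$ for MH dynamics. For the
oscillators, reversing $s_i$ means the reflection $x_i\to-x_i$, as in Wolff's
embedding~\cite{Wolff}. Under $\pi$, the mean of $s_i$ given all other variables
is $m_i=\tanh(\beta r_ia_i)$. Write the corresponding mean under $f\pi$ as
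$m_i+\eta_i$. We claim that
\begin{equation}
\av{\overline{\eta^2}}\le CT^8 .
\label{eq:eta}
\end{equation}

For MH dynamics, let $p_\pm$ be the conditional Gibbs probabilities of
$s_i=\pm1$, and let $f_\pm$ be the corresponding values of $f$. Then
$\eta_i=2p_+p_-(f_+-f_-)/(p_+f_++p_-f_-)$. The denominator is at least
$p_+p_-\max f_\pm$, so
\begin{equation}
(p_+f_++p_-f_-)\eta_i^2\le4\min(p_+,p_-)\,(f_+-f_-)\ln(f_+/f_-).
\end{equation}
Averaging and summing over $i$ gives $\sum_i\av{\eta_i^2}\le4\mathcal I$. This
proves Eq.~\eqref{eq:eta} for $t\ge T^{-9}$.

For the oscillators, $\mathcal I=\frac T2\av{\|\nabla\ln f\|^2}$. The Gibbs law of
$\phi_i$ given the other phases is
$\pi_i\propto\exp[\beta(a_ix_i+b_iy_i-\kappa y_i^2/2)]$. At most a fraction
$2L^2/K^2$ of the sites have $|a_i|+|b_i|>K$. At the other sites, $\pi_i$
satisfies a Poincar\'e inequality whose constant is independent of $N$. Applied to
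$\sqrt f$, it bounds the squared total-variation distance between the actual
conditional law and $\pi_i$ by a multiple of the conditional mean of
$(\partial_i\ln f)^2$. Choose $K$ large and then $t_0$ large. For $t\ge t_0$, this
distance is at most $T^8$ on average over sites and configurations, which implies
Eq.~\eqref{eq:eta}. We may also require $\av{\|\nabla\ln f\|^2}\le N$. Integration
by parts then gives
\begin{equation}
\av{V\cdot\nabla U}\le T\av{\nabla\cdot V}+T\sqrt{N\av{\|V\|^2}}
\label{eq:ibp}
\end{equation}
whenever each component $V_i$ is Lipschitz in $\phi_i$.

\subsection{Thermal defects and Metropolis healing}

We next show that few spins can fluctuate at the same time. Define
\begin{equation}
v_i=\mathbf 1_{r_i\ge1/2}\,(s_i-m_i),\qquad
d_i=\mathbf 1_{r_i\ge1/2}\,(1-m_i^2),\qquad D=\overline d,\qquad
X=\overline{|v|}.
\end{equation}
Residuals of this kind are familiar from pseudolikelihood
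estimation~\cite{Chatterjee}. Any observable can be written as $F=F^0+s_iF^1$,
with $F^0$ and $F^1$ unchanged by reversing $s_i$. Averaging over $s_i$ gives
\begin{equation}
\av{v_iF}=\av{d_iF^1}+O\big(\av{|\eta_i|(|F|+|F^1|)}\big).
\end{equation}

We apply this identity twice. For $F=(Jv)_i$, Taylor expansion of each $m_k$ and
(J3) give $F^1=-\beta r_i\sum_kJ_{ik}^2r_kd_k+o(1)$. Summing over $i$ and using
(J3) and Eq.~\eqref{eq:eta}, we obtain
\begin{equation}
N^{-1}\av{v\cdot Jv}\le-\tfrac14\beta\av{D^2}+CT^3+o(1).
\label{eq:react}
\end{equation}
For $F=s_iX$, we have $F^1=X+o(1)$ and $s_iv_i=|v_i|$. Thus
$\av{X^2}=\av{XD}+O(T^4)+o(1)$, and therefore
\begin{equation}
\av{X^2}\le\av{D^2}+CT^4+o(1).
\label{eq:XD}
\end{equation}

On the other hand, $|v\cdot Jv|$ must be small when $X$ is small. Set
$\delta=\max(X,KT^2\ell)$ for a large constant $K$. Sort the entries of $v$ by
decreasing magnitude, and cut them into blocks of length
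$k=\lceil\delta N\rceil$. The first block has norm at most $2\sqrt k$. Each later
block has norm at most $k^{-1/2}$ times the sum of the magnitudes in the
preceding block. The block norms therefore sum to at most $3\sqrt k$. Property
(J2), or (J1) if $\delta>1$, now gives
\begin{equation}
N^{-1}|v\cdot Jv|\le C\delta^{3/2}\sqrt\ell\le CK^{-1/2}\beta\delta^2
\le\tfrac18\beta X^2+CT^3\ell^2 .
\end{equation}
Together with Eqs.~\eqref{eq:react} and~\eqref{eq:XD}, this yields, for both
processes and large $N$,
\begin{equation}
\av D\le\av{D^2}^{1/2}\le CT^2\ell .
\label{eq:D}
\end{equation}
For MH dynamics, the conditional probability that $s_ih_i<0$ is at most
$(1-|m_i|+|\eta_i|)/2\le d_i+|\eta_i|$. This proves part (c).

\subsection{Confinement of oscillator defects to weak fields}

An oscillator responds to $a_i$, while its Ising stability is set by $h_i$. Since
$1-r\le y^2$, the two fields satisfy
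\begin{equation}
\|h-a\|\le L\|y^2\|.
\label{eq:ha}
\end{equation}
The main task is to prove, for $\kappa>2$, that
\begin{equation}
\av{\|y^2\|^2}\le CT^2N .
\label{eq:y4}
\end{equation}

\emph{Single-site estimates.} For all $a_i$ and $b_i$, all $z>0$, and small
$\eps>0$,
\begin{equation}
\pi_i(x_ia_i<-z)\le e^{-2\beta z},\qquad
\pi_i\big(\mathrm{dist}(y_i,I_i)>\eps^2\big)\le4e^{-\beta\kappa\eps^6/20},
\label{eq:site}
\end{equation}
where $I_i$ is the segment joining $0$ and $b_i/\kappa$. The first bound follows
by reflection. For the second, reflect so that $x_ia_i\ge0$, and rotate by
$\eps^2/2$ toward the nearest binary phase. This does not decrease $x_ia_i$. It
moves $y_i$ toward $I_i$ by an amount between $\eps^4/10$ and $\eps^2/2$, and so
raises $b_iy_i-\kappa y_i^2/2$ by at least $\kappa\eps^6/20$. By local
equilibrium, the site averages of these bounds hold under $f\pi$ up to an error
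$T^8$.

\emph{Thermal forces.} Let
\begin{equation}
g_i=x_i\partial_iU=y_ix_ia_i+x_i^2(\kappa y_i-b_i),\qquad
Q(z)=\sum_i\min(z_i^4,z_i^2).
\label{eq:g}
\end{equation}
Let $M$ be a matrix of bounded norm that depends only on $s$, and set
$F(z)=z\min(z^2,1)$. We use Eq.~\eqref{eq:ibp} with $V_i=x_i[M^{\mathsf T}F(Mg)]_i$.
This is Lipschitz in $\phi_i$, because $M$ jumps with $\phi_i$ only where
$x_i=0$. We have $V\cdot\nabla U=Q(Mg)$ and
\begin{equation}
\nabla\cdot V=-y\cdot M^{\mathsf T}F(Mg)
+\sum_kF'((Mg)_k)\,[M(\nabla g)\diag(x)M^{\mathsf T}]_{kk}.
\end{equation}
The Jacobian $\nabla g$ has Frobenius norm at most $C\sqrt N$ by (J1). Moreover,
$\|F(z)\|^2\le Q(z)$ and $\|F'(z)\|^2\le9Q(z)$. It follows that
$\av Q\le CT\sqrt{N\av Q}$, so
\begin{equation}
\av{Q(Mg)}\le CT^2N .
\label{eq:Q}
\end{equation}

\emph{Linear response.} Set $\zeta=(\kappa+\diag|h|-J)^{-1}g$ and
$\Delta=y-\zeta$. Call a site exceptional if $x_ia_i<-1$, or if one of $|g_i|$,
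$|\zeta_i|$, $|(J\zeta)_i|$, and $\mathrm{dist}(y_i,I_i)$ exceeds $\eps^2$. By
Eqs.~\eqref{eq:site} and~\eqref{eq:Q}, their number satisfies
$\av{N_{\rm ex}}\le C_\eps T^2N$. At each site we write
\begin{equation}
\Delta_i=\chi_i(J\Delta)_i+e_i,\qquad0\le\chi_i\le1/\kappa,
\label{eq:contr}
\end{equation}
choosing $\chi_i$ as follows.
\begin{enumerate}
\item At an exceptional site, take $\chi_i=0$. Then $|e_i|\le1+|\zeta_i|$.
\item At any other site with $|y_i|>\eps$, choose $\chi_i$ so that
$|y_i-\chi_ib_i|\le\eps^2$. Then $|e_i|\le3\eps^2\le6\eps|\Delta_i|$.
\item At the remaining sites, take $\chi_i=1/(\kappa+|h_i|)$. Then
$e_i=y_i-\chi_i(g_i+b_i)$. Eliminating $b_i$ with Eq.~\eqref{eq:g} gives
\begin{equation}
e_i=\chi_i\left[y_i\Big(|h_i|-\frac{a_i}{x_i}\Big)+\frac{y_i^2g_i}{x_i^2}\right],
\qquad|e_i|\le C\eps\left[|h_i-a_i|+y_i^2+(x_ia_i)_-\right].
\end{equation}
\end{enumerate}
For $\Delta'=\Delta-e$, Eq.~\eqref{eq:contr} implies
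$\kappa\|\Delta'\|^2\le\Delta'\cdot J\Delta\le\mu\|\Delta'\|^2+L\|\Delta'\|\|e\|$.
Hence $\|\Delta\|\le C\|e\|$, with $C$ independent of $\eps$. Also,
$y_i^2\le\min(\zeta_i^2,1)+2|\Delta_i|$, so
$\|y^2\|\le\sqrt{Q(\zeta)}+2\|\Delta\|$. Combining these bounds with
Eq.~\eqref{eq:ha} gives
\begin{equation}
\|\Delta\|^2\le C\eps^2\|\Delta\|^2
+C\left[Q(\zeta)+N_{\rm ex}+\|\min((xa)_-,1)\|^2\right].
\end{equation}
Fix $\eps$ small enough to absorb the first term. Every other term has mean
$O(T^2N)$, which proves Eq.~\eqref{eq:y4}.

\emph{Counting defects.} By Eqs.~\eqref{eq:ha} and~\eqref{eq:y4}, the sites with
$r_i<1/2$ or $|h_i-a_i|>\gamma/2$ have mean density at most $CT^2/\gamma^2$. Any
other site with $\lambda_i<-\gamma$ has $x_ia_i<-\gamma/4$, so
Eq.~\eqref{eq:site} proves the bound on $n(\gamma)$.

To bound $n$, discard the same sites with $\gamma=T\ell$, at a cost $C/\ell^2$.
A remaining defect has either $x_ia_i<-T\ell/4$ or $|a_i|\le T\ell/2$. The first
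kind has mean density $O(\sqrt T)$. The second kind has $d_i\ge T$, so its mean
density is at most $\av D/T\le CT\ell$. This proves part (a).

\subsection{Entropic pinning}
\label{sec:pin}

The leading term in part (a) comes from sites where $h_i-a_i$ is of order
$T\ell$. We now show that such sites can keep the wrong orientation for an
exponentially long time.

Shifting a phase by $\pi$ and reversing the signs of its couplings leaves the
dynamics unchanged. We may therefore take a candidate state to be
$s^*=(1,\dots,1)$, with stabilities $\lambda=Js^*$. Given an approximation
$\hat\lambda\in[0,\ell]^N$ to $\lambda$, define
\begin{equation}
H=\kappa+\diag\hat\lambda-J,\qquad G=H^{-1},\qquad
\leff_i=\lambda_i-\frac T2\sum_jJ_{ij}G_{jj}.
\label{eq:leff}
\end{equation}
In the harmonic approximation, fluctuations shorten $x_j$ by $TG_{jj}/2$, and
$\leff_i$ is the mean analog field. Soft oscillators shorten more than stiff
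ones, so $\leff_i$ and $\lambda_i$ can differ in sign.

We call $s^*$ \emph{pinned at level $A$} if some $\hat\lambda$ satisfies the
following conditions, whose constants may depend on $A$.
\begin{enumerate}
\item[(P1)] $\|\lambda-\hat\lambda\|=O(T\sqrt N)$.
\item[(P2)] After $\leff$ is changed by a vector of norm $O(T^2\sqrt N)$, every
site has $\leff_i\ge AT\ell$ and $|\leff_i-\hat\lambda_i|\le\sqrt T$.
\item[(P3)] $\lambda_i\le-T\ell$ on a set $P$ of $\lceil cN/\ell^2\rceil$ sites.
\end{enumerate}
Let $\kappa>4$. Appendix~\ref{app:exist} shows that, for every fixed $A$ and
sufficiently small $T$, pinned states exist with probability tending to one.
Let $Z(s)$ be the integral of $e^{-\beta U}$ over the phases that round to $s$.
Let $S$ be the set where $s$ differs from $s^*$, and put $\delta=T^2\ell$.
Appendix~\ref{app:barrier} shows that, for a large constant $A$,
\begin{equation}
Z(s)\le T^{3|S|}Z(s^*)\qquad\text{whenever }\delta N/2\le|S|\le\delta N .
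\label{eq:barrier}
\end{equation}

Start one replica from $\pi$ conditioned on $s=s^*$. At all later times, its law
is bounded by $\pi/\pi(s=s^*)$. There are at most $T^{-2k}$ sets of size
$k\ge\delta N/2$. At any given time, the replica therefore lies in the shell of
Eq.~\eqref{eq:barrier} with probability at most $NT^{\delta N/2}$.

Observe the process at intervals $N^{-4}$. During one interval no phase moves by
more than $1/N$, except with superexponentially small probability. Crossing the
shell unobserved then requires $\delta N/2$ sites with $|x_i|\le1/N$ at an
observation time. That event has probability at most $e^{C_TN}N^{-\delta N/2}$.
Set $\alpha=\delta\ell/8$. The probability that $|S|$ exceeds $\delta N$ before
time $e^{\alpha N}$ is thus at most $e^{-2\alpha N}$, and the same bound holds
from at least one initial point $\phi^*$.

To include selection, assign an independent noise to each replica slot in each
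epoch. Every actual lineage is one of at most $N_{\rm rep}^{N_{\rm ep}}$
concatenations of these noises, and each fixed concatenation drives a free
trajectory. A union bound confines all replicas to $|S|\le\delta N$ with
probability at least $1-e^{-\alpha N}$.

Finally, a site $i\in P\setminus S$ has stability $\lambda_i-2(J\mathbf 1_S)_i$.
By (J2),
\begin{equation}
\sum_{i\in P}(J\mathbf 1_S)_i^2\le C|P|\,T^2\ell\ln\ell .
\end{equation}
Only a fraction $O(\ln\ell/\ell)$ of $P$ can therefore have
$2|(J\mathbf 1_S)_i|\ge T\ell$. Since $|S|\ll|P|$ at small $T$, at least half of
$P$ remains unstable. This proves part (b).

\section{Comparison with published simulations}
\label{sec:data}

In local equilibrium, a spin opposes its analog field with probability
$1/(1+e^{2|x_ia_i|/T})$. If the difference between $|x_ia_i|$ and $|h_i|$ is
neglected, this gives an estimate of the thermal defect density with no free
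parameters. In its own units, Ref.~\cite{OK} ends at $T=0.2$ and fits the density
of $|h_i|$ by $0.211+0.569h$ for $h\le0.4$. Extending that fit to all $h>0$ gives
\begin{equation}
n\simeq\int_0^\infty\frac{0.211+0.569h}{1+e^{2h/T}}\,dh
=0.211\,\frac{T\ln2}{2}+0.569\,\frac{\pi^2T^2}{48}\approx1.9\% .
\end{equation}
The reported fraction of unstable spins is $1.93\%$. This comparison is a
consistency check and is not part of the proof. It suggests that the unstable
spins in those simulations were mostly thermal, so that the pinning of
Sec.~\ref{sec:pin} is a separate effect.

\section{Discussion}
\label{sec:disc}

The proofs distinguish two kinds of defect. Thermal defects oppose the field that
drives them, and Eq.~\eqref{eq:D} limits their density to $O(T^2\ell)$ for both
processes. Pinned defects agree with the analog field but oppose the Ising field.
Oscillator noise does not remove them, because it also creates the field that
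holds them. MH dynamics evaluates the Ising field directly and has no such
defects.

The difference is large. To guarantee a small defect density $n_0$ from every
initial state, in a time independent of $N$, a hold at fixed $K_s>1$ requires
$T\le\exp(-c/\sqrt{n_0})$. For MH refinement, a temperature of order
$\sqrt{n_0/\ln(1/n_0)}$ suffices.

The lower bound concerns specially chosen initial states. They are built from
gapped states, which low-degree algorithms cannot find~\cite{HS}, and we do not
claim that a randomly initialized machine reaches them. The defect density from a
random start is bounded by part (a), but we have not determined its exact order.
We also make no claim that part (c) is sharp, and we have not optimized $T_0$ or
the relaxation times.

\section{Conclusions}
\label{sec:conc}

For SK couplings and $K_s>1$, the worst-case defect density of a noisy OIM is of
exact order $1/\ln^2(1/T)$. Selection among exponentially many replicas, within
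the limit of part (b), does not improve this order. MH refinement at the same
temperature lowers it to $O(T^2\ln(1/T))$. This gives the hybrid protocol of
\"Onder and Keser a rigorous justification and identifies entropic pinning as the
mechanism that separates its two stages.

\appendix

\section{Free-energy barrier around a pinned state}
\label{app:barrier}

We prove Eq.~\eqref{eq:barrier}. Parametrize the phases that round to $s$ by
$x=sr$, $r=\cos\theta$, and $y=\sin\theta$, with $\theta\in[-\pi/2,\pi/2]^N$.
Write their energy as $U_s(\theta)$. Let $\zeta\sim\mathcal N(0,TG)$, let
$\mathcal S$ be its entropy, and put $k=H\zeta$.

Talagrand's Gaussian transport inequality~\cite{Tal}, in its dual
form~\cite{BG}, states that
\begin{equation}
\ln\E e^{\Psi(\zeta)}\le\E\sup_\theta
\left[\Psi(\theta)-\tfrac\beta2(\theta-\zeta)\cdot H(\theta-\zeta)\right]
\end{equation}
for functions $\Psi$ bounded above. Take
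$\Psi=\beta(\frac12\theta\cdot H\theta-U_s)$ on the box and $\Psi=-\infty$
elsewhere. This gives
\begin{equation}
-T\ln Z(s)\ge\E\inf_\theta[U_s(\theta)-k\cdot(\theta-\zeta)]-T\mathcal S .
\label{eq:Flow}
\end{equation}
For $s^*$, use the law of $\theta=\arcsin(\sin\zeta)$ in the Gibbs variational
principle. Each coordinate is folded with probability at most $e^{-c/T}$, and the
entropy lost is at most that of the branch labels. Thus
\begin{equation}
-T\ln Z(s^*)\le\E U(\zeta)-T\mathcal S+Ne^{-c/T}.
\label{eq:Fup}
\end{equation}

\emph{Expansion of the energy.} Set $r'=\cos\zeta$, $y'=\sin\zeta$, $w=r'-r$, and
$\Delta=y-y'$. With a subscript $S$ denoting restriction to $S$, define
$a'=Jr'$, $q=Jr'_S$, and $p=a'-\hat\lambda-2sq$. Expanding the two quadratic
forms in $U_s$ gives the exact identity
\begin{align}
U_s(\theta)-k\cdot(\theta-\zeta)-U(\zeta)
={}&2r_S\cdot a'-2r'_S\cdot q
+\tfrac12\Delta\cdot(\kappa-J)\Delta-\tfrac12(sw)\cdot J(sw)\nonumber\\
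&+w\cdot p+\hat\lambda\cdot(w-\zeta\Delta)
+\Delta\cdot(\kappa-J)(y'-\zeta)+(\Delta-\theta+\zeta)\cdot k .
\label{eq:expand}
\end{align}
Fix a small $\eps>0$. At a site with $|\zeta_i|\le\eps$, we have
$w_i=\Delta_i\tan[(\theta_i+\zeta_i)/2]$ and
$|\theta_i-\zeta_i|\le C|\Delta_i|$. Dropping the index, we find
\begin{equation}
|w|\le(1+C\eps)|\Delta|,\quad|w|\le C|\Delta|(|\zeta|+|\Delta|),\quad
|\Delta-\theta+\zeta|\le C|\Delta|(\zeta^2+\Delta^2),\quad w\ge\Delta\tan\zeta .
\end{equation}
The last inequality is the convexity of $-\sqrt{1-y^2}$. At the other sites we
use $|w_i|,|\Delta_i|\le2$ and $1\le|\zeta_i|/\eps$. By Young's inequality, the
second line of Eq.~\eqref{eq:expand} is at least
$-C\eps\|\Delta\|^2-C_\eps\mathcal R$, where
\begin{equation}
\mathcal R=\sum_i\left[(1+\hat\lambda_i^2)\zeta_i^6+k_i^6
+\min(\zeta_i^2,1)p_i^2+(|p_i|-\eps)_+^2\right].
\end{equation}
The two quadratic forms in the first line sum to at least
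$\frac12(\kappa-2\mu-C\eps)\|\Delta\|^2-C_\eps\mathcal R$. Since $\kappa>4$, a
small $\eps$ leaves a net positive term $c\|\Delta\|^2$.

By (J2), $2|r'_S\cdot q|\le C_1T\ell|S|$, with $C_1$ independent of $A$. Since
$0\le r_i\le1$ and $r_i\ge1-2\zeta_i^2-2\Delta_i^2$, we also have
\begin{equation}
r_S\cdot a'\ge AT\ell\left(|S|-2\|\zeta_S\|^2-2\|\Delta\|^2\right)
-\sum_{i\in S}(AT\ell-a'_i)_+ .
\label{eq:gain}
\end{equation}
For small $T$, the term $c\|\Delta\|^2$ absorbs the term in $\Delta$ here. The
resulting lower bound does not depend on $\theta$.

\emph{Averaging the errors.} Let $\xi=J(r'-\E r')$. The Gaussian Poincar\'e
inequality in $L^6$ gives
\begin{equation}
\E\xi_i^6\le CT^3\,\E\Big(\sum_jJ_{ij}^2\zeta_j^2\Big)^3\le CT^6 .
\end{equation}
Since $\E r'_j=e^{-TG_{jj}/2}$, we have $a'=\leff+\xi$ up to a vector of norm
$O(T^2\sqrt N)$. By (P2), the last sum in Eq.~\eqref{eq:gain} has mean
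$O(T|S|+T^2\sqrt{N|S|})=O(T^3\ell N)$.

Similarly, $p=(\leff-\hat\lambda)+\xi-2sJ\mathbf 1_S$, up to a remainder whose
mean squared norm is $O(T^4\ell N)$. The first and third terms are deterministic,
with squared norms $O(T^2N)$ and $O(T^2\ell N)$. The third term of $\mathcal R$
therefore has mean $O(T^3\ell N)$. For the fourth, note that
$2|(J\mathbf 1_S)_i|$ exceeds $\eps/3$ on only $O(|S|)$ sites. By (J2), the squared
norm of $J\mathbf 1_S$ on those sites is $O(\delta\ell|S|)$. With (P2) and the
bound on $\xi$, the fourth term has mean $O(T^4\ell^3N)$. Finally,
$\E\zeta_i^6\le CT^3$ and $\E k_i^6=15T^3(\kappa+\hat\lambda_i)^3$, while
$\overline{\hat\lambda^2}\le C$ and $\hat\lambda_i\le\ell$. Altogether,
$\E\mathcal R=O(T^3\ell N)$.

Subtracting Eq.~\eqref{eq:Fup} from Eq.~\eqref{eq:Flow} now gives
\begin{equation}
T\ln\frac{Z(s^*)}{Z(s)}\ge(2A-C_1)T\ell|S|-C_AT^3\ell N .
\end{equation}
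Choose $2A=C_1+4$. Since $T\ell|S|\ge T^3\ell^2N/2$, the right side is at least
$3T\ell|S|$ for small $T$. This is Eq.~\eqref{eq:barrier}.

\section{Existence of pinned states}
\label{app:exist}

We find exponentially many gapped states on most of the sites, and then select
one that produces prescribed fields on the others. Until the last step, we set
$J_0=0$ and add independent Gaussian diagonal entries of variance $2/N$, so that
$J$ belongs to the Gaussian orthogonal ensemble. An event is called
\emph{overwhelming} if its failure probability is exponentially small in $N$ at
fixed $T$.

\subsection{Counting gapped states}

Let $\mathcal X$ count the states with $\lambda_i\ge\gamma$ at every site. We
need, for some fixed small $\gamma>0$,
\begin{equation}
\E\mathcal X\ge e^{0.19N},\qquad
\mathbb P(\mathcal X\ge\tfrac12\E\mathcal X)\ge e^{-o(N)}.
\label{eq:count}
\end{equation}
The first moment is known~\cite{BM,ADLO,McKW}. Closely related second moments
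were evaluated with computer assistance in Refs.~\cite{DGZ,MSS}. We give a direct
proof of the form needed here.

For a fixed state, $\lambda$ is a standard Gaussian vector plus an independent
common shift $b\sim\mathcal N(0,1/N)$. With $\Phi$ the normal distribution
function,
\begin{equation}
N^{-1}\ln\E\mathcal X\to\ln2+\ln\Phi(t)-R^2/2,\qquad
R\equiv\Phi'(t)/\Phi(t)=t+\gamma .
\end{equation}
At $\gamma=0$, we have $t=R=0.50605\ldots$ and $\Phi(t)\approx0.69359$, and the
limit is $0.199\ldots$.

Consider two states with overlap $q\in(-1,1)$. Their agreement and disagreement
sets form two blocks, of sizes $p_\pm N$ with $p_\pm=(1\pm q)/2$. The two
stabilities at site $i$ are $X_i\pm Y_i$, where $X_i$ comes from the block
containing $i$ and $Y_i$ from the other block. Within a block, $X$ consists of
independent $\mathcal N(0,p_\pm)$ variables plus a common $\mathcal N(0,1/N)$
shift, and $Y$ consists of independent $\mathcal N(0,p_\mp)$ variables. The
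vectors $X$ and $Y$ are independent, and the blocks are correlated only through
the two block means of $Y$.

The event that $|Y_i|\le X_i-\gamma$ for all $i$ is symmetric and convex in $Y$.
By Anderson's inequality, setting the two means to zero can only increase its
probability. We can then restore independent means, at the cost of a polynomial
factor and a decrease of $\gamma$ by $1/N$. Neither affects the exponents below.
Each block now contributes $\E_b\Phi_2(b-\gamma;\pm q)^{p_\pm N}$, where
$\Phi_2(z;q)$ is the probability that two standard normals with correlation $q$
both lie below $z$.

Bound the concave function $\ln\Phi_2(\,\cdot\,;\pm q)$ by its tangent at $t$, and
integrate over $b$. The pair probability is then at most the squared single-state
probability times $e^{N\Xi(q)+o(N)}$, where
\begin{equation}
\Xi(q)=\sum_\pm\left[p_\pm\ln\Gamma(\pm q)+\tfrac12R^2\Theta(\pm q)^2\right],\quad
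\Gamma(q)=\frac{\Phi_2(t;q)}{\Phi(t)^2},\quad
1+\Theta(q)=\frac{(1+q)\,\Phi\big(t\sqrt{\tfrac{1-q}{1+q}}\big)}{\Phi(t)\,\Gamma(q)}.
\end{equation}
Mehler's formula gives $\Gamma(q)=1+\sum_{k\ge1}c_kq^k$, with
$c_k=R^2\mathrm{He}_{k-1}(t)^2/k!$ and $\sum_kc_k=1/\Phi(t)-1<1/2$.

Take $q\ge0$. Then $1+R^2q\le\Gamma(q)\le1+q$, and concavity of $\Phi$ on
$[0,\infty)$ places the ratio of the two $\Phi$ factors in $[1-q/2,1]$. Hence
$|\Theta(q)|\le(1-R^2)q$. At $-q$, the series and Slepian's inequality give
$1-q/2\le\Gamma(-q)\le1$. Concavity places $(1-q)$ times the $\Phi$ ratio in
$[1-q,1-q+Rtq]$, so $|\Theta(-q)|\le q$. Using $\ln\Gamma\le\Gamma-1$, we obtain
\begin{align}
\Xi(q)&\le\left[c_1+c_2+\tfrac12R^2\big(1+(1-R^2)^2\big)\right]q^2
+(c_3+c_4)q^4+\sum_{k\ge5}c_k\,q^6\nonumber\\
&\le0.488q^2+0.045q^4+0.109q^6 .
\end{align}
The three coefficients are approximately $0.4878$, $0.0442$, and $0.1087$ at
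$\gamma=0$, so the last line holds for all small $\gamma$.

The fraction of pairs with overlap $q$ is at most $e^{-NI(q)}$, where
$I(q)=\sum_{k\ge1}q^{2k}/[2k(2k-1)]$. Keeping five terms gives
\begin{equation}
q^{-6}[I(q)-\Xi(q)]\ge0.012q^{-4}+0.038q^{-2}-0.076+0.017q^2+0.011q^4 .
\end{equation}
The right side decreases on $(0,1]$ and equals $0.002$ at $q=1$. Pairs with
$q=\pm1$ contribute only $2\E\mathcal X$. Therefore
$\E\mathcal X^2\le e^{o(N)}(\E\mathcal X)^2$, and the Paley--Zygmund inequality
proves Eq.~\eqref{eq:count}.

\subsection{Harmonic susceptibilities}

To each $\hat\lambda\in[0,\ell]^N$ we can assign a deterministic number
$\omega\in[\kappa-1,\kappa]$, on a grid of spacing $T^2$, such that with
overwhelming probability
\begin{equation}
\sum_i\Big(G_{ii}-\frac1{\hat\lambda_i+\omega}\Big)^2\le CT^4N
\quad\text{for all }\hat\lambda\text{ simultaneously}.
\label{eq:res}
\end{equation}
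Indeed, for fixed $\hat\lambda$, the Schur complement formula gives
$1/G_{ii}=\kappa+\hat\lambda_i-N^{-1}\mathrm{tr}\,G+o(1)$ in probability,
uniformly in $i$ and $\hat\lambda$. Take $\omega$ to be the rounded median of
$\kappa-N^{-1}\mathrm{tr}\,G$. On the overwhelming event $\|J\|\le3$, we have
$\|G\|\le1$, so $G$ is 1-Lipschitz in $J$ and in $\diag\hat\lambda$ for the
Frobenius norm. By Gaussian concentration, a violation on this event has
probability at most $e^{-cT^4N^2}$. A union bound over a net of $e^{C_TN}$ vectors
$\hat\lambda$ proves Eq.~\eqref{eq:res}. The entries $G_{ii}$ are unchanged by the
sign transformations of Sec.~\ref{sec:pin}.

\subsection{A separated family of bulk states}

Split the sites into a set $W$ of even size $\rho N$ and its complement $B$. Here
$\rho=c_0/\ell^2+o(1)$, with $c_0>0$ chosen below. The couplings from $i\in W$ to
$B$ can be generated as
\begin{equation}
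J_{iB}=g_i-(1-T)\bar g+u/|W|,\qquad\bar g=|W|^{-1}\sum_{i\in W}g_i,
\label{eq:rows}
\end{equation}
using independent vectors $g_i\sim\mathcal N(0,I/N)$ and
$u\sim\mathcal N(0,(1-T^2)\rho I)$ in $\mathbb R^B$. The centered rows and the
mean row are independent and have the correct covariances, so this
representation is exact. We set all spins in $W$ to $+1$. Their field on $B$ is
then $u+T|W|\bar g$, which depends only weakly on the $g_i$.

Apply Eq.~\eqref{eq:count} to $J_{BB}$ after rescaling. Its gapped states $s$ have
stabilities $\lambda^B\ge\gamma/2$ within $B$. For each such state, let
$\hat\lambda$ be $\lambda^B+su$ clipped to $[0,\ell]$ on $B$, and zero on $W$. Put
$\psi=s/(\hat\lambda+\omega)$ on $B$. These vectors depend only on $J_{BB}$ and
$u$. Call $s$ \emph{typical} if
\begin{equation}
\|(\lambda^B-\ell/2)_+\|\le T^2\sqrt N,\quad
\|(|J_{BB}\psi|-\ell)_+\|\le T^2\sqrt N,\quad
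|u\cdot s|\le T^2|W|,\quad|u\cdot\psi|\le|W| .
\label{eq:typ}
\end{equation}
Conditionally on a fixed $s$ being gapped, each condition is overwhelming.
\begin{enumerate}
\item The common shift $b$ has a strongly log-concave conditional law,
concentrated near $R$. Given $b$, the $\lambda^B_j$ are independent truncated
Gaussians. This gives the first condition, and also $\|\lambda^B\|\le C\sqrt N$.
\item Given $\lambda^B$ and $u$, the vector $J_{BB}\psi$ is Gaussian with bounded
covariance. Its mean is a combination of $s\lambda^B$ and $s$, with coefficients
of magnitude at most $1/3$ and $C$. This gives the second condition.
\item The third condition is a Gaussian tail bound.
\item For each grid value of $\omega$, the product $u\cdot\psi$ lies within
$\|u\|^2/9$ of the Gaussian variable obtained by setting $u=0$ in $\psi$. Since
$\|u\|^2\le2|W|$ is overwhelming, this gives the fourth condition.
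\end{enumerate}
Atypical gapped states thus contribute an exponentially small part of
$\E\mathcal X$. By Markov's inequality, with probability at least $e^{-o(N)}$
there are at least $\E\mathcal X/4$ typical gapped states. A greedy packing
extracts a family $\mathcal G$ of at least $e^{N/10}$ of them, with a common
$\omega$ and with pairwise Hamming distances between $0.01|B|$ and $0.99|B|$.

Outside an exponentially unlikely event, distinct members of $\mathcal G$ satisfy
\begin{equation}
\|\nu_1(s-s')+\nu_2(\psi-\psi')\|\ge c_*\sqrt N
\quad\text{for every unit vector }\nu\in\mathbb R^2,
\label{eq:sep}
\end{equation}
where $c_*>0$ depends only on $\kappa$. If $|\nu_2|\le1/2$, this follows from the
sites where the states disagree, because $|\psi_j|\le1/3$. Otherwise, use the
sites where they agree. For a fixed pair of states, the differences
$\lambda^B_j-\lambda'^B_j$ at these sites are independent Gaussians with variance
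bounded below. A union bound over all $4^{|B|}$ pairs shows that at least half of
these differences exceed a small constant in magnitude. Discard the sites where
either stability exceeds a large constant, or where $|u_j|>\gamma/4$. At least
$|B|/400$ sites remain. No clipping occurs there, so $|\psi_j-\psi'_j|\ge c$.

\subsection{Prescribing the remaining fields}

We reveal the $g_i$ one at a time and keep a fraction of the family at each step,
as in the analysis of the Ising perceptron~\cite{TalP}. Put $M=2A+6$. Consider a
subfamily $\mathcal A\subset\mathcal G$ whose size exceeds a constant depending on
$T$, a target $\tau\in\mathbb R^2$ with $\|\tau\|\le2M\ell$, and a fresh vector
$g\sim\mathcal N(0,I/N)$. Let $\varrho$ be the smallest radius for which at least
a fraction $p=\exp(-C_2M^2\ell^2)$ of $\mathcal A$ satisfies
$\|(g\cdot s,g\cdot\psi)-\tau\|\le\varrho$. We claim that, for a suitable
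constant $C_2$,
\begin{equation}
\E\varrho^2\le2T^{10}.
\label{eq:row}
\end{equation}

First cover at least half of $\mathcal A$ by disjoint sequences of length
$m=\lceil p^{-3}\rceil$ with the following property. For each member, every unit
combination $\nu_1s+\nu_2\psi$ lies at distance at least $c_*\sqrt N/8$ from the
span of the vectors $s,\psi$ of the earlier members. Such sequences can be built
greedily. A state that cannot be appended determines a unit vector $\nu$ and a
nearby point of the span. After rescaling by $\sqrt N$, these pairs lie in a
bounded set of dimension at most $2m+2$. Two nearly equal pairs would violate
Eq.~\eqref{eq:sep}, so the number of such states is bounded independently of $N$.

Along a sequence, $(g\cdot s,g\cdot\psi)$ is Gaussian given its earlier values,
with covariance between $c_*^2/64$ and $2$. Its conditional mean has norm at most
$\ell$, except with probability $Ce^{-c\ell^2}$. When this bound holds, the
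conditional probability of landing within $T^5$ of $\tau$ is at least $16p$,
provided $C_2$ is large. By Markov's inequality, these conditional probabilities
sum to at least $8pm$, except with probability $Ce^{-c\ell^2}$. The number of hits
minus this sum has variance at most $m$. There are therefore at least $4pm$ hits,
except with probability $Ce^{-c\ell^2}+p$. Markov's inequality over the sequences
then gives $\mathbb P(\varrho>T^5)\le Ce^{-c\ell^2}$. Moreover, $\varrho^4$ is at
most twice the family average of $\|(g\cdot s,g\cdot\psi)-\tau\|^4$, so
$\E\varrho^4\le CM^4\ell^4$. The Cauchy--Schwarz inequality proves
Eq.~\eqref{eq:row}.

Set $\sigma_i=1$ on half of $W$ and $\sigma_i=-1$ on the other half. Let
$j=J_{WW}\mathbf 1$, and let $\hat\jmath$ be $j$ clipped to $[-1,1]$. Use the
targets
\begin{equation}
\tau_i=\big(M\ell-\sigma_i(M+2)T\ell-\hat\jmath_i,\;-\sigma_iM\ell\big).
\label{eq:targets}
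\end{equation}
Choose $c_0=1/(30C_2M^2)$, so that the family always retains at least $e^{N/20}$
states. By Eq.~\eqref{eq:row}, with conditional probability at least $1/2$, a
surviving state meets all the targets with mean squared error at most $4T^{10}$.

\subsection{Verification of the pinning conditions}

Extend this state by $+1$ on $W$, and write $\simeq$ for equality up to a vector
of norm $O(T^2\sqrt N)$. By Eq.~\eqref{eq:res},
\begin{equation}
\leff\simeq\lambda-\tfrac T2z,\qquad z=s\,J(\psi,\omega^{-1}\mathbf 1_W).
\end{equation}
The Gaussian vectors $u$, $|W|\bar g$, and $j$ have covariances of norm
$O(1/\ell^2)$. With overwhelming probability, clipping $u$ at $\pm\gamma/4$ and
the other two at $\pm1$ changes each by at most $T^5\sqrt N$ in norm. It is also
overwhelming that the mean of $j$ has magnitude at most $T^3$.

On $B$, we have $\lambda=\lambda^B+s(u+T|W|\bar g)$ and
$sz=J_{BB}\psi+(u+T|W|\bar g)/\omega$. Up to $\simeq$, Eq.~\eqref{eq:typ}
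therefore gives $\lambda_j\ge\gamma/5$, $|\lambda_j-\hat\lambda_j|\le T$, and
$|z_j|\le2\ell$. On $W$, Eqs.~\eqref{eq:rows}, \eqref{eq:typ},
and~\eqref{eq:targets} give
\begin{equation}
\lambda_i\simeq[M-\sigma_i(M+2)]T\ell,\qquad z_i\simeq-\sigma_iM\ell+O(1).
\end{equation}
Sites with $\sigma_i=1$ thus have $\lambda_i\simeq-2T\ell$ and
$\leff_i\simeq(A+1)T\ell+O(T)$. Sites with $\sigma_i=-1$ have
$\leff_i\simeq(3M/2+2)T\ell+O(T)$. These estimates imply (P1)--(P3), and they
continue to do so if $J$ changes by $o(1)$ in operator norm.

The matrices with $\|J\|\le3$ that admit such a state have probability at least
$e^{-o(N)}$. As in Frieze's use of concentration after a second-moment
bound~\cite{Frieze}, this is enough. Gaussian concentration places $J$ within
Frobenius distance $o(1)$ of this set with probability tending to one. Deleting
the diagonal is a further change of operator norm $o(1)$.

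Finally, the model with $J_0<0$ is equivalent, by a sign transformation, to
adding $J_0vv^{\mathsf T}/N$ off the diagonal, where $v$ is an independent uniform
sign vector. This perturbation has rank one up to an $o(1)$ diagonal term, so it
changes the vector $(G_{ii})$ by $o(\sqrt N)$. The scalar products of $v$ with
$(s_i)$ and $(s_iG_{ii})$ are $o(N)$ with probability tending to one. Hence
$\lambda$ and $\leff$ change by $o(\sqrt N)$, and the state remains pinned.

\end{document}
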